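# Multiply Constant-Weight Codes and the Size of Weakly Cross-Intersecting Set Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g(a,b)$ be the largest size of a weakly cross-intersecting system of set pairs of sizes $a\le b$. Tuza's upper bound on $g(a,b)$ exceeds $\binom{a+b}{a}$ by a factor of order $\sqrt a$, while the construction of Király, Nagy, Pálvölgyi and Visontai gains a factor of $2-o(1)$. These authors asked whether the factor two can be exceeded. We show that it can, and that Tuza's bound is tight up to a factor $\exp(O((\ln\ln a)^2))$, uniformly in $b$. The same holds for systems of $q$-tuples, for every fixed $q$. Our systems are unions of multiply constant-weight codes on varying supports.

## I. Introduction

Consider pairs $(A_i,B_i)$ of disjoint sets with $|A_i|=a$ and $|B_i|=b$, where $a\le b$. Bollobás [1] proved that there are at most $\binom{a+b}{a}$ pairs if $A_i\cap B_j\neq\emptyset$ for all $i\ne j$. Frankl [2] obtained the same bound when this is assumed only for $i<j$. The system is *weakly cross-intersecting* if, for all $i\neq j$, at least one of $A_i\cap B_j$ and $A_j\cap B_i$ is nonempty. For the largest size $g(a,b)$ of such a system, Tuza [3] proved that

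$$g(a,b)\le \frac{(a+b)^{a+b}}{a^ab^b}=\Theta(\sqrt a)\binom{a+b}{a},$$

and he later extended the inequality to $q$-tuples [4].

Király, Nagy, Pálvölgyi and Visontai [5] constructed systems of size $(2-o(1))\binom{a+b}{a}$, and showed that Tuza's bound is optimal for a fractional relaxation. They asked whether $g(a,b)<2\binom{a+b}{a}$ always holds, and whether $g(a,a)=o(4^a)$. Their construction is the closest earlier work, and we know of none that gains a power of $a$.

We answer the first question in the negative and close the polynomial gap. Specifically, we prove that

$$g(a,b)=a^{1/2-o(1)}\binom{a+b}{a}\qquad(a\to\infty),\tag{1}$$

uniformly in $b\geq a$. We do not decide the second question, but (1) shows that any saving over $4^a$ is subpolynomial.

Our starting point is the work of Chee *et al.* [6] on *multiply constant-weight codes* (MCWCs). There, a single weight constraint is refined by splitting the coordinates into parts and prescribing the weight of each part. The two settings are then compared by counting and by a graph homomorphism. We use the same refinement, but let the weights of the parts vary and treat them as labels. Each codeword leaves some parts out. If two codewords agree wherever both are defined, then their total weights force a label to move, almost unchanged, from one part to another. A colouring with few colours detects every such move.

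The colouring combines several known devices: the parity invariant of sliding puzzles [7], the colouring of shift graphs by a differing bit [8], [9], greedy codes for deletions [10], and shifted grids [11].

Section II fixes notation, and Section III describes two applications. The constructions are given in Section IV. Section V recalls Tuza's bound, and Section VI chooses the parameters and proves the main theorem.

## II. Definitions and Notation

Fix $q\ge2$ and put $d=q-1$. Let $\mathbf a=(a_1,\dots,a_q)$ be a vector of integers with $1\le a_1\le\dots\le a_q$, and write

$$n=a_1+\dots+a_q,\qquad p_c=a_c/n,\qquad a=a_{q-1}.$$

A *word* assigns to each element of a finite coordinate set a symbol from $\{1,\dots,q,*\}$. Its *support* is the set of coordinates not assigned $*$. It has *composition* $\mathbf a$ if each symbol $c\in\{1,\dots,q\}$ occurs exactly $a_c$ times. Two words are *compatible* if they agree on the intersection of their supports.

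A *code* is a set of words no two of which are compatible. Let $g(\mathbf a)$ be the largest size of a code whose words have composition $\mathbf a$, with no restriction on the number of coordinates. When $q=2$, take $A_i$ and $B_i$ to be the positions of the two symbols in the $i$th word. A code is then precisely a weakly cross-intersecting system. We write

$$M(\mathbf a)=\frac{n!}{a_1!\cdots a_q!},\qquad T(\mathbf a)=\frac{n^n}{a_1^{a_1}\cdots a_q^{a_q}}.$$

The words with one fixed support form a code, so $g(\mathbf a)\ge M(\mathbf a)$.

A *part* is a set of coordinates. The *profile* of a word on a part of its support is the vector in $\mathbb Z^d$ that counts the symbols $1,\dots,d$ there. For $q=2$, the profile is the *weight* of the part, and the words with a prescribed weight on each part form an MCWC in the sense of [6].

Suppose that a set of words is coloured with $K$ colours so that distinct compatible words receive different colours. In other words, its compatibility graph has a homomorphism to the complete graph on $K$ vertices. Then each colour class is a code, and some class contains at least a $1/K$ fraction of the words. All our codes arise in this way.

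## III. Application to Subcubes and Permutations

We give two consequences of the main result, Theorem VI.1.

### A. Balanced Subcubes

When $q=2$, a word describes a subcube of a Boolean cube, and a code is a family of disjoint subcubes. Call a subcube *balanced* if it fixes exactly $a$ zeros and $a$ ones.

Distinct leaves of a decision tree have distinct strings of answers. Hence a tree that never repeats a query has at most $\binom{2a}{a}$ balanced leaves, and these cover an $O(a^{-1/2})$ fraction of the cube. In contrast, Theorem VI.1 gives disjoint balanced subcubes that cover an $a^{-o(1)}$ fraction of a cube of dimension at most $2.08a$.

### B. Graph-Different Permutations

Let $G$ be a finite graph whose vertices are positive integers. Two permutations of the positive integers are *$G$-different* if, in some position, their entries are adjacent in $G$. Körner, Malvenuto and Simonyi [12] studied the largest number $\kappa(G)$ of pairwise $G$-different permutations, and proved that $\kappa(G)\le\chi(G)^{|V(G)|}$.

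Suppose that $G$ is complete $q$-partite with class sizes $\mathbf a$. Replacing each vertex by its class, and every other entry by $*$, shows that $\kappa(G)=g(\mathbf a)$. For equal classes, $T(\mathbf a)=\chi(G)^{|V(G)|}$. Thus, for fixed $q$, these graphs attain the bound of [12] up to a factor $|V(G)|^{o(1)}$.

## IV. Lower Bounds

### A. Parts with Distinct Weights

Our first construction already exceeds the factor two.

**Proposition IV.1.** Let $q=2$ and $a+b=Nm$. Divide $Nm$ coordinates into $N$ parts of size $m$. Let $W$ be the number of words of composition $(a,b)$ on these coordinates whose parts have pairwise distinct weights. Then

$$g(a,b)\ge \frac{N+1}{2}\,W.$$

*Proof.* Take $N+1$ parts $P_0,\dots,P_N$ of size $m$. Consider the $(N+1)W$ words of composition $(a,b)$ that omit one part from their support and have distinct weights on the other parts. For such a word, list the indices of the retained parts by increasing weight, and append the index of the omitted part. Colour the word by the sign of this permutation.

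Let $\mathbf x$ and $\mathbf x'$ be distinct compatible words. They must omit different parts, say $P_i$ and $P_j$ respectively, and they agree on all remaining parts. Since both have total weight $a$, the weight of $\mathbf x$ on $P_j$ equals the weight of $\mathbf x'$ on $P_i$. The two lists therefore differ by the transposition of $i$ and $j$, and the colours differ. ∎

**Example IV.1.** Take $N=4$, $m=1000$ and $a=b=2m$. The number of words in which two specified parts have equal weight is

$$\sum_k\binom mk^2\binom{2m}{2m-2k}\le\binom{2m}{m}^2 .$$

Since $\binom{2m}{m}\le 4^m/\sqrt{\pi m}$ and $\binom{4m}{2m}\ge16^m/\sqrt{8m}$, the fraction of words with a repeated weight is at most $6\sqrt8/(\pi\sqrt m)<0.171$. Hence

$$g(2000,2000)>2.07\binom{4000}{2000}.$$

### B. Parts with Repeated Labels

Requiring distinct weights severely limits the number of parts. The next two lemmas allow repetitions. In both, $J=\{0,1,\dots,N\}$, and $r,L$ are positive integers with $2^L>N$. Put $K=r^6L^3$.

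**Lemma IV.1.** There is a map $E$ from the subsets of $J$ of size at most $r$ to $\mathbb Z_K$, with $E(\emptyset)=0$, that has the following property. If $|S|<r$, $i,j\notin S$, and some element of $S$ lies between $i$ and $j$, then

$$E(S\cup\{i\})\neq E(S\cup\{j\}).$$

*Proof.* For $x<y$ in $J$, let $\delta(x,y)$ be the most significant of the $L$ binary digits at which $x$ and $y$ differ. At this digit, $x$ has a zero and $y$ has a one. Consequently,

$$\delta(x,y)\ne\delta(y,z)\quad\text{whenever }x<y<z.\tag{2}$$

To a nonempty set $\{x_1<\dots<x_k\}$, associate the string with letters $\delta(x_1,x_2),\dots,\delta(x_{k-1},x_k)$.

Join two distinct strings of the same length $h<r$ if they have a common subsequence of length at least $h-3$. A string and its neighbours number at most $\binom h3^2L^3$ when $h\geq3$, and at most $L^2$ otherwise. So this graph has a greedy proper colouring by $\mathbb Z_K$. Define $E$ of a nonempty set to be the colour of its string.

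It remains to show that the strings of $S\cup\{i\}$ and $S\cup\{j\}$ are joined. Assume that $i<j$. Both strings contain, in order, the letters given by those consecutive pairs of $S$ that enclose neither $i$ nor $j$. Each string has at most three further letters.

To see that the strings are distinct, let $i$ be the $k$th element of $S\cup\{i\}$, and let $y$ be the next element. By hypothesis $y<j$. Thus $y$ is the $k$th element of $S\cup\{j\}$, and it has a successor $z$ in that set. The $k$th letters of the two strings are $\delta(i,y)$ and $\delta(y,z)$, which differ by (2). ∎

A *labelling omitting $i$* is a map $f:J\setminus\{i\}\to\mathbb Z^d$ that takes each value at most $r$ times.

**Lemma IV.2.** The labellings can be coloured with $2K$ colours so that the following holds. If $f$ omits $i$ and $f'$ omits $j\ne i$, if they agree on $J\setminus\{i,j\}$, and if $f(j)=f'(i)$, then their colours differ.

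*Proof.* List the domain of $f$ in lexicographic order of the pairs $(f(k),k)$, and append the omitted index. Let $\operatorname{sgn}f$ be the sign of this permutation of $J$. Give $f$ the colour

$$\Big(\operatorname{sgn}f,\ \sum_{z\in\mathbb Z^d}E(f^{-1}(z))\Big)\in\{\pm1\}\times\mathbb Z_K.$$

Put $z=f(j)=f'(i)$. The fibres of $f$ and $f'$ over $z$ are $S\cup\{j\}$ and $S\cup\{i\}$ for some set $S$, and all other fibres coincide.

If no element of $S$ lies between $i$ and $j$, then the two lists differ by a transposition, so the signs differ. Otherwise, the sums differ by Lemma IV.1. ∎

### C. Parts of Several Sizes

We now use $s$ groups of parts and omit one part from each group. Choose positive integers $N_t,m_t$ for $1\le t\le s$, together with $r$ and $L$, such that

$$\sum_t N_tm_t\le n,\qquad 2^L>\max_tN_t.$$

Choose also positive real numbers $\Delta_{t,c}$ and $\eta_{t,c}$, for $1\le c\le d$, such that

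$$\eta_{t,c}\ge2\sum_{\tau=t+1}^{s}\Delta_{\tau,c}.\tag{3}$$

Group $t$ consists of parts $P_{t,0},\dots,P_{t,N_t}$ of size $m_t$. All parts are disjoint, and we add a reserve of $n-\sum_tN_tm_t$ further coordinates. For $\omega\in\prod_t\{0,\dots,N_t\}$, let $U_\omega$ consist of all coordinates outside $P_{1,\omega_1},\dots,P_{s,\omega_s}$. Then $|U_\omega|=n$.

For each group $t$ we define $q$ grids. In grid $h\in\{0,\dots,d\}$, the *cell* of a profile $\mathbf y\in\mathbb Z^d$ is

$$\operatorname{cell}_{t,h}(\mathbf y)=\left(\left\lfloor\frac{y_c/\eta_{t,c}-h}{q}\right\rfloor\right)_{c=1}^{d}.$$

**Lemma IV.3.** If $|y_c-y'_c|\le\eta_{t,c}$ for all $c$, then $\operatorname{cell}_{t,h}(\mathbf y)=\operatorname{cell}_{t,h}(\mathbf y')$ for some $h$.

*Proof.* Fix $c$, and let $z\le z'$ be the numbers $y_c/\eta_{t,c}$ and $y'_c/\eta_{t,c}$ in increasing order. The $c$th entries of the two cells differ only if $(z,z']$ contains an integer congruent to $h$ modulo $q$. This interval contains at most one integer. Each of the $d$ entries therefore excludes at most one of the $d+1$ grids. ∎

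A word with support $U_\omega$ is *regular* if the following hold for every $t$.

- **(R1)** The profile $\mathbf y$ of each retained part of group $t$ satisfies $|y_c-m_tp_c|\le\Delta_{t,c}$ for all $c\le d$.
- **(R2)** In each grid, at most $r$ retained parts of group $t$ have their profiles in any one cell.

Let $W$ be the number of regular words of composition $\mathbf a$ with support $U_\omega$. By symmetry, $W$ does not depend on $\omega$.

**Proposition IV.2.** We have

$$g(\mathbf a)\ge\frac{W\prod_{t=1}^s(N_t+1)}{(2r^6L^3)^{qs}}.$$

*Proof.* The numerator counts the regular words of composition $\mathbf a$ over all $\omega$. Given such a word and a pair $(t,h)$, label each $k\ne\omega_t$ by the cell, in grid $h$, of the profile on $P_{t,k}$. By (R2), this is a labelling omitting $\omega_t$. Colour the word by the $qs$ colours that Lemma IV.2 gives to these labellings.

Let $\mathbf x,\mathbf x'$ be distinct compatible regular words of composition $\mathbf a$, with supports $U_\omega,U_{\omega'}$. Then the set $I=\{\tau:\omega_\tau\ne\omega'_\tau\}$ is nonempty. For $\tau\in I$, let $\mathbf y_\tau$ be the profile of $\mathbf x$ on $P_{\tau,\omega'_\tau}$, and let $\mathbf y'_\tau$ be the profile of $\mathbf x'$ on $P_{\tau,\omega_\tau}$. The words have the same composition and agree on their common support, so

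$$\sum_{\tau\in I}(\mathbf y_\tau-\mathbf y'_\tau)=\mathbf 0.$$

Put $t=\min I$. By (R1) and (3), for every $c\le d$,

$$|y_{t,c}-y'_{t,c}|\le2\sum_{\tau>t}\Delta_{\tau,c}\le\eta_{t,c}.$$

Lemma IV.3 gives a grid $h$ in which $\mathbf y_t$ and $\mathbf y'_t$ share a cell. The two labellings for $(t,h)$ then satisfy the hypotheses of Lemma IV.2, with $i=\omega_t$ and $j=\omega'_t$. Hence $\mathbf x$ and $\mathbf x'$ have different colours. ∎

Both regularity and colour depend only on $\omega$ and the profiles. For $q=2$, the resulting code is therefore a union of MCWCs.

## V. Upper Bounds

We include the proof of Tuza's bound for completeness.

**Proposition V.1** (Tuza [3], [4]). We have $g(\mathbf a)\le T(\mathbf a)$.

*Proof.* Fill all coordinates with independent symbols of law $\mathbf p=(p_1,\dots,p_q)$. The result agrees with a given codeword on its support with probability $1/T(\mathbf a)$. For distinct codewords these events are disjoint. ∎

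To compare this bound with $M(\mathbf a)$, we need two standard estimates.

**Lemma V.1.** Let $\mathbf X$ be the composition of $m\geq1$ independent symbols of law $\mathbf p$. For every $\mathbf k$,

$$\Pr(\mathbf X=\mathbf k)\le e\sqrt q\prod_{c=1}^d\min\{1,(mp_c)^{-1/2}\}.\tag{4}$$

If $m=n$, then

$$\Pr(\mathbf X=\mathbf a)=\frac{M(\mathbf a)}{T(\mathbf a)}\ge e^{-q}\prod_{c=1}^d a_c^{-1/2}.\tag{5}$$

*Proof.* Let $Y_\lambda$ be a Poisson variable of mean $\lambda$. Fourier inversion and the inequality $1-\cos\theta\ge2\theta^2/\pi^2$ on $[-\pi,\pi]$ give

$$\Pr(Y_\lambda=k)\le\sqrt{\pi/(8\lambda)}\le\lambda^{-1/2}.$$

Stirling's inequality gives $\Pr(Y_k=k)\ge1/(e\sqrt k)$ for integers $k\ge1$. When $k_1+\dots+k_q=m$, we have

$$\Pr(\mathbf X=\mathbf k)=\frac{\prod_{c=1}^q\Pr(Y_{mp_c}=k_c)}{\Pr(Y_m=m)}.$$

Now (4) follows from $p_q\ge1/q$, and (5) follows from $a_q\le n$. ∎

In particular, for fixed $q$, the ratio $T(\mathbf a)/M(\mathbf a)$ has order $\sqrt{a_1\cdots a_d}$. This is the factor that the construction has to recover.

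## VI. Asymptotics

Recall that $a$ is the second largest entry of $\mathbf a$.

**Theorem VI.1.** For every $q\geq2$ there is a constant $C_q$ such that, whenever $a\ge3$,

$$T(\mathbf a)\exp\!\big(-C_q(\ln\ln a)^2\big)\le g(\mathbf a)\le T(\mathbf a).$$

The lower bound holds for codes on at most $1.04n$ coordinates.

### A. Choice of Parameters

Assume that $a\ge64^d$. Define

$$u_1=8^d,\qquad u_{t+1}=u_t^{1+1/d},$$

and let $s$ be the largest index with $u_s\le\sqrt a$. Then $u_{t+1}\ge8u_t$. Since $\ln(1+1/d)\geq1/q$, we also have $s\le1+q\ln\ln a$.

For $c\le d$ and $t\le s+1$, put

$$\sigma_{t,c}=\max\{1,\sqrt{a_c}/u_t\}.$$

These numbers are nonincreasing in $t$, and $\sigma_{s+1,c}=1$. For $t\le s$, put

$$\rho_t=\prod_{c=1}^d\frac{\sigma_{t,c}}{\sigma_{t+1,c}},\qquad N_t=\lceil\rho_t\rceil,\qquad m_t=\lceil n/u_t^2\rceil.$$

Each factor of $\rho_t$ lies between $1$ and $u_t^{1/d}$. Hence $N_t\le2\rho_t\le2u_t$. Moreover, $m_t\le2n/u_t^2$ because $u_t^2\le n$. It follows that

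$$\sum_tN_tm_t\le4n\sum_t u_t^{-1}\le\frac{4n}7,\qquad \sum_tN_t\le3\sqrt a,\qquad\sum_tm_t\le\frac{2n}{63}.\tag{6}$$

The product of the $\rho_t$ telescopes, and so

$$\prod_tN_t\ge\prod_{c=1}^d\sigma_{1,c}\ge8^{-d^2}\prod_{c=1}^d\sqrt{a_c}.\tag{7}$$

Finally, set

$$L=\lceil4q\ln a\rceil,\qquad \Delta_{t,c}=L\sigma_{t,c},\qquad\eta_{t,c}=2L^2\sigma_{t+1,c},$$

$$\Lambda=2e\sqrt q\,(3qL^2)^d,\qquad r=\lceil2e\Lambda\rceil.$$

Condition (3) holds because $s\le L$. We also have $2^L>2\sqrt a\ge N_t$. Thus these parameters are admissible in Section IV-C.

**Lemma VI.1.** With these parameters, $W\ge M(\mathbf a)/2$.

We prove Lemma VI.1 in Section VI-B, and first deduce the theorem.

*Proof of Theorem VI.1.* The upper bound is Proposition V.1. Suppose that $a\geq64^d$. Proposition IV.2 and Lemma VI.1, combined with (5) and (7), give

$$g(\mathbf a)\ge\frac{8^{-d^2}e^{-q}}{2\,(2r^6L^3)^{qs}}\;T(\mathbf a).$$

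Both $s$ and $\ln(2r^6L^3)$ are $O_q(\ln\ln a)$, which gives the lower bound. By (6), the number of coordinates is $n+\sum_tm_t\le1.04n$.

For $3\le a<64^d$, the code of all words on one support suffices by (5), after increasing $C_q$. ∎

Lemma V.1 now gives the following, of which (1) is the case $q=2$.

**Corollary VI.1.** For fixed $q$ and $a\to\infty$, we have

$$g(\mathbf a)=M(\mathbf a)\,(a_1\cdots a_{q-1})^{1/2-o(1)},$$

uniformly in the other entries of $\mathbf a$.

### B. Proof of Lemma VI.1

Fix $\omega$, and fill $U_\omega$ with independent symbols of law $\mathbf p$. The profiles of different parts are then independent. Consider one retained part in group $t$.

We first treat (R1). The number $X_c$ of occurrences of symbol $c\le d$ in the part is binomial with mean $\mu=m_tp_c\le2\sigma_{t,c}^2$. We use the Chernoff bound

$$\Pr(|X_c-\mu|\ge y)\le2\exp\!\big(-y^2/(2\mu+y)\big).$$

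Since $\sigma_{t,c}\ge1$ and $L\ge4$, it yields

$$\Pr(|X_c-\mu|>\Delta_{t,c})\le2\exp\!\left(-\frac{L^2}{4+L}\right)\le2e^{-L/2}.$$

So the part violates (R1) with probability at most $2de^{-L/2}$.

Next we treat (R2). Since $m_tp_c\ge a_c/u_t^2$, inequality (4) shows that every profile has probability at most $e\sqrt q/\prod_c\sigma_{t,c}$. The number of profiles in one cell is at most

$$\prod_{c=1}^d(q\eta_{t,c}+1)\le(3qL^2)^d\prod_{c=1}^d\sigma_{t+1,c}.$$

Hence each cell has probability at most $e\sqrt q\,(3qL^2)^d/\rho_t\le\Lambda/N_t$. Fix a grid and condition on the profile of our part. The probability that at least $r$ other retained parts of group $t$ lie in its cell is at most

$$\binom{N_t}{r}\left(\frac{\Lambda}{N_t}\right)^r\le\left(\frac{e\Lambda}{r}\right)^r\le2^{-r}\le e^{-L/2}.$$

We sum over the $q$ grids and, using (6), over the at most $3\sqrt a$ retained parts. The word fails to be regular with probability at most

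$$9q\sqrt a\,e^{-L/2}\le9q\,a^{1/2-2q}.$$

By (5), the word has composition $\mathbf a$ with probability at least $e^{-q}a^{-d/2}$. Conditioned on this event, it is uniform among the $M(\mathbf a)$ words of that composition with support $U_\omega$. The fraction of these words that are not regular is therefore at most

$$9q\,e^q\,a^{-3q/2}\le9q\,(e/512)^q<\tfrac12,$$

where we used $a\ge64$. ∎

## VII. Conclusion

By recording weights part by part and varying which parts are omitted, we constructed weakly cross-intersecting systems within a subpolynomial factor of Tuza's bound. This determines the polynomial order of $g(a,b)/\binom{a+b}{a}$, answers the factor-two question of [5] in the negative, and applies to $q$-tuples as well.

Whether $g(a,a)=o(4^a)$ is not decided here. Our construction uses about $\ln\ln a$ groups and loses a power of $\ln a$ in each. Even the parity step alone loses a factor of two per group, so a lower bound of order $4^a$ would need a further idea.

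## References

[1] B. Bollobás, "On generalized graphs," *Acta Math. Acad. Sci. Hungar.*, vol. 16, pp. 447–452, 1965.

[2] P. Frankl, "An extremal problem for two families of sets," *European J. Combin.*, vol. 3, pp. 125–127, 1982.

[3] Zs. Tuza, "Inequalities for two set systems with prescribed intersections," *Graphs Combin.*, vol. 3, pp. 75–80, 1987.

[4] Zs. Tuza, "Intersection properties and extremal problems for set systems," in *Irregularities of Partitions*, Springer, 1989.

[5] Z. Király, Z. L. Nagy, D. Pálvölgyi, and M. Visontai, "On families of weakly cross-intersecting set-pairs," *Fund. Inform.*, vol. 117, pp. 189–198, 2012.

[6] Y. M. Chee, Z. Cherif, J.-L. Danger, S. Guilley, H. M. Kiah, J.-L. Kim, P. Solé, and X. Zhang, "Multiply constant-weight codes and the reliability of loop physically unclonable functions," arXiv:1401.3928, 2014.

[7] R. M. Wilson, "Graph puzzles, homotopy, and the alternating group," *J. Combin. Theory Ser. B*, vol. 16, pp. 86–96, 1974.

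[8] P. Erdős and A. Hajnal, "On chromatic number of infinite graphs," in *Theory of Graphs (Tihany, 1966)*, Academic Press, 1968.

[9] R. Cole and U. Vishkin, "Deterministic coin tossing with applications to optimal parallel list ranking," *Inform. Control*, vol. 70, pp. 32–53, 1986.

[10] V. I. Levenshtein, "Binary codes capable of correcting deletions, insertions, and reversals," *Soviet Phys. Dokl.*, vol. 10, pp. 707–710, 1966.

[11] T. M. Chan, "Approximate nearest neighbor queries revisited," *Discrete Comput. Geom.*, vol. 20, pp. 359–373, 1998.

[12] J. Körner, C. Malvenuto, and G. Simonyi, "Graph-different permutations," *SIAM J. Discrete Math.*, vol. 22, pp. 489–499, 2008.
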